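\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Worst-case $B^{\eps}$-trees with one repair per flush}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das, Iacono and Nekrich [ISAAC 2022] proved that the amortized bounds of the $B^\eps$-tree can be met deterministically in the worst case: $O(\frac{1}{B^{1-\eps}}\log_B N)$ I/Os for an update, $O(\log_B N)$ for a predecessor query, and $O(\log_B N+\frac kB)$ for a range query with $k$ answers. We give a simpler proof. Our structure is a weight-balanced $B$-tree with buffers, in which each batch of updates is followed by one root-to-leaf flush and at most one repair of an underweight node. A single potential function shows that the tree stays balanced. No parameter depends on $N$, and the enlarged leaves and global rebuilding of the earlier solutions are not needed.
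\end{abstract}

\section{Introduction}

In the external memory model of Aggarwal and Vitter~\cite{AV88}, an algorithm computes for free in an internal memory of size $M$. It pays one I/O to move a block of $B$ items to or from an unbounded external memory. The standard ordered dictionary in this model is the $B$-tree~\cite{BM72}, which spends $O(\log_B N)$ I/Os on each search and each update.

The $B^\eps$-tree of Brodal and Fagerberg~\cite{BF03} makes updates cheaper by a factor of $B^{1-\eps}$. It holds them in buffers and moves them toward the leaves in groups. Its bound is amortized, and the main obstacle to a worst-case bound is merging. When two nodes merge, their combined buffer may be too large. Draining it sends deletions to the leaves, and these can force further merges elsewhere in the tree.

Bender et al.~\cite{BFJ17,BDF20} used randomization to obtain bounds that hold with high probability. We know of two deterministic solutions. Das, Iacono and Nekrich~\cite{DIN22} enlarge the leaves to $\Theta(B\log_B^2N)$ keys and store each in a two-level structure of its own. A background process rebalances the largest and the smallest leaf, and is analyzed with the zeroing game of Dietz and Sleator~\cite{DS87}. Brodal, Rysgaard and Svenning~\cite{BRS25} use leaves of size $\Theta(B\log_BN)$ and allow internal nodes to shrink to a single child. Their result goes further: it is partially persistent, and it needs only $M=\Omega(B^{1-\eps}\log_2N)$ for all operations. In both solutions the leaf size depends on $N$, and the whole tree must be rebuilt in the background as $N$ changes.

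\textbf{This paper.}
We prove the theorem of~\cite{DIN22} with leaves of size $\Theta(B)$, no rebuilding and no combinatorial game. Two observations remove the cascades. First, merging a node whose buffer is empty overflows nothing, and a node can empty its buffer into its children if they have room. Second, room can be made by sending updates back \emph{up} to the root, which touches no leaf. Both steps take work only from inside the subtree of the node that needs to merge. We can therefore charge them against the keys that this subtree loses while it waits.

Several ingredients are borrowed. Weight-balanced $B$-trees, and the use of their slack to spread out rebalancing, come from Arge and Vitter~\cite{AV03}. Flushing a fixed number of updates along one path is from~\cite{DIN22}, and our predecessor search adapts the halving argument given there. We hide unfinished work by path copying~\cite{ST86}. Returning updates to the root resembles the reinsertion used for deletions in R-trees~\cite{G84}. What we add is the repair rule and its analysis.

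Section~\ref{s:btree} fixes the problem and recalls the $B^\eps$-tree. Section~\ref{s:ods} contains the structure and the proof.

\section{The \texorpdfstring{$B^{\eps}$}{B-epsilon}-tree}\label{s:btree}

\paragraph*{Abstract data type.}
We maintain a set $S$ of $N$ constant-size keys from a totally ordered universe, each possibly with a constant-size value. The \emph{update operations} insert a key that is not in $S$ or delete a key that is in $S$. A \emph{predecessor query} asks for the largest key of $S$ that is at most $x$. A \emph{range query} asks for $S\cap[x,y]$ in sorted order. We read $\log_BN$ as $\max(1,\log_BN)$.

\paragraph*{Structure description.}
The keys are kept in the leaves of a search tree of fan-out $\Theta(B^\eps)$. Each internal node has a buffer of $O(B)$ \emph{updates}, which are records of operations that have not yet reached a leaf. A full buffer holds $\Omega(B^{1-\eps})$ updates for one of the children, and moving them there costs $O(1)$ I/Os. This gives the following bounds, which we quote only for comparison.

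\begin{theorem}[\cite{BF03}]
For each constant $0<\eps<1$, the amortized I/O cost of the $B^\eps$-tree is $O(\frac1{B^{1-\eps}}\log_BN)$ per update, $O(\log_BN)$ per predecessor query, and $O(\log_BN+\frac kB)$ per range query with $k$ answers.
\end{theorem}

\section{Our Data Structure}\label{s:ods}

This section proves the main theorem of~\cite{DIN22}.

\begin{theorem}\label{t:main}
For each constant $0<\eps<1$ there is a deterministic dictionary whose worst-case I/O cost is $O(\frac1{B^{1-\eps}}\log_BN)$ per update operation, $O(\log_BN)$ per predecessor query, and $O(\log_BN+\frac kB)$ per range query with $k$ answers. When the update bound is below one, it means $O(1)$ I/Os in every $B^{1-\eps}/\log_BN$ consecutive update operations.
\end{theorem}

The memory requirements are those of~\cite{DIN22}. Updates and predecessor queries use $O(B)$ internal memory, and range queries use $O(B\log_BN)$.

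\subsection{Our Approach}

We use a fan-out $\Delta$, a batch size $F$, a buffer scale $C$, and a weight scale $W_h$ for each height~$h$:
\[
\Delta=\lceil B^{\eps/2}\rceil,\qquad
F=\Big\lfloor \frac{B}{3200\Delta}\Big\rfloor,\qquad
C=16\Delta F,\qquad
W_h=\Delta^hB .
\]
We assume $\Delta\ge8$ and $F\ge1$. Otherwise $B$ is bounded in terms of $\eps$, and an ordinary $B$-tree proves the theorem. Thus $F=\Theta(B/\Delta)$ and $4F\le C\le B/200$. We add to $S$ a permanent set of $2B$ dummy keys, smaller than all real keys. This changes none of the bounds.

\begin{itemize}
\item \emph{The tree.} The leaves have height $0$ and the root has height $H\ge1$. Each node has an interval of the universe, partitioned among its children. The \emph{weight} $w(v)$ is the number of keys stored in the leaves of the subtree $T_v$, ignoring buffered updates. An internal node stores the address, interval and weight of each child, and a buffer of $b(v)$ updates from its own interval. For a leaf, $b(v)=0$. Initially the root has an empty buffer and one leaf, which holds the dummy keys.

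\item \emph{Moving updates.} Updates move up or down, one edge at a time. When two updates of the same key meet, the newer one absorbs the older one. An update that enters a leaf is applied to it. Hence, among the updates of a key, higher ones are always newer. The highest one tells whether the key is in $S$, and if there is none the leaf does.

\item \emph{Rounds.} Update operations are collected in internal memory in batches of $F$. A procedure called a \emph{round} puts one batch into the tree while the next is being collected. We regard these two batches as buffers above the root.
\end{itemize}

\subsection{Invariants}

A node $v$ of height $h$ other than the root is \emph{light} if $w(v)<2W_h$, and \emph{crowded} if $b(v)>2C$. Writing $t^+=\max(t,0)$, we define its \emph{debt} and its \emph{potential} by
\[
d(v)=4\,\bigl(b(v)-C\bigr)^+ +\,9C\,\Bigl(3-\frac{w(v)}{W_h}\Bigr)^{+},
\qquad
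\Phi(v)=w(v)-\sum_{u\in T_v}d(u).
\]
The debts in $T_v$ budget for the keys that $T_v$ may lose while its repairs are carried out. They appear only in the analysis. Between rounds the following hold, as they do initially.

\begin{description}[noitemsep]
\item[Weight.] Every node $v$ of height $h$ has $w(v)\le 8W_h$.
\item[Buffer size.] The root has at most $C+F$ updates, and every other node at most $4C$.
\item[Potential.] Every node $v$ of height $h$ other than the root has $\Phi(v)\ge W_h$.
\end{description}

Debts are nonnegative, so every node but the root satisfies the \emph{lower bound} $w(v)\ge W_h$. A node therefore has at most $8\Delta$ children and fits in $O(1)$ blocks. Moreover, if disjoint subtrees have total weight $w$ and all their nodes satisfy the lower bound, then their number of nodes is at most
\begin{equation}\label{e:count}
\sum_{g\ge0} w/W_g\le 2w/B .
\end{equation}

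\begin{lemma}\label{l:count}
Assume the invariants. Let $I$ be an interval, and let $w_I$ be the total weight of the leaves whose intervals lie in $I$. Then at most $2w_I/B+2H+1$ nodes have intervals that meet $I$, and
\[
|S\cap I|\ge w_I/2-HB/4 .
\]
Also, $H=O(\log_BN)$.
\end{lemma}

\begin{proof}
The non-root nodes whose intervals lie in $I$ form disjoint subtrees of total weight $w_I$, so \eqref{e:count} applies to them. Besides these and the root, at most two nodes of each height below $H$ meet $I$.

A key counted by $w_I$ is in $S$ unless it has an update in a node meeting $I$ or in one of the two batches. The number of such updates is at most
\[
4C\,(2w_I/B+2H+1)+2F\le w_I/2+HB/4 .
\]
Finally, let $I$ be the whole universe. The root has a child, so $w_I\ge\Delta^{H-1}B\ge HB$. Hence $N\ge w_I/4\ge\Delta^{H-1}B/4$, which bounds $H$.
\end{proof}

\subsection{Updates}

Figure~\ref{f:round} gives the whole of a round. We check the three invariants in turn and then bound the cost.

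\begin{figure}[ht]
\hrule\medskip
\begin{enumerate}
\item \textbf{Flush.} Add the batch to the buffer of the root. Starting there, repeat until a leaf is reached: choose the child whose interval contains the most updates of the current buffer, move $2F$ of these updates to it (all of them if there are fewer), and continue at that child. The nodes visited form the \emph{flush path}.

\item \textbf{Repair.} Skip this step if the flush path has no light node. Otherwise start at its lowest light node, and step down to a light child as long as there is one. Let $v$ be the node reached. Do one of the following.
\begin{enumerate}
\item \textbf{Lift.} If $v$ or a child of $v$ is crowded, move $F$ updates from one such node up to the root. An update that is absorbed on the way goes no further.
\item \textbf{Merge.} Otherwise move all updates in the buffer of $v$ to its children. Delete $v$, and give its children (its keys, if it is a leaf) to an adjacent sibling. If $v$ has no sibling, give them to its parent.
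\end{enumerate}

\item \textbf{Split.} From the bottom up, split each node of height $h$ whose weight exceeds $8W_h$. One part gets the shortest prefix of its children (or keys) of weight at least $3W_h$, and the other part gets the rest. The buffer is divided by key. If the root splits, put a new root with an empty buffer above it.
\end{enumerate}
\hrule
\caption{One round.}\label{f:round}
\end{figure}

\paragraph*{Weight.}
A round applies at most $2F$ updates to leaves in the flush and at most $2C$ in a merge. The total is at most $3C\le B/2$.

Suppose that a merge finds $v$, of height $h$, without a sibling. Its parent then weighs less than $2W_h<W_{h+1}-2F$ after the flush, so by the lower bound the parent is the root. Also $v$ is not a leaf, since the dummy keys alone weigh $2B$. The merge thus lowers the root to height $h\ge1$, where it weighs at most $2W_h+2C$.

In every case, a node of height $h$ weighs at most $8W_h+2W_h+3C\le11W_h$ before step~3. When it is split, each of its children (or keys) weighs at most $8W_{h-1}\le W_h$. The first part therefore weighs between $3W_h$ and $4W_h$, and the second between $4W_h$ and $8W_h$. A new root of height $h+1$ weighs at most $11W_h\le8W_{h+1}$.

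\paragraph*{Buffer size.}
Consider an internal node on the flush path. Either it passes on $2F$ updates, or it has fewer than $2F$ for each of its at most $8\Delta$ children, and so fewer than $C$ in all. A non-root node receives at most $2F$ updates. Hence
\begin{equation}\label{e:flush}
\text{the flush does not increase $(b(u)-C)^+$ for any non-root node $u$.}
\end{equation}
The root starts with at most $C+F$ updates and receives at most $F$, so it ends the flush with at most $C$.

A lift enlarges only the buffer of the root, by at most $F$. A merge enlarges only the buffers of the children of $v$. Neither they nor $v$ were crowded, so each ends with at most $4C$ updates. Splits enlarge no buffer.

\paragraph*{Potential.}
A node of comfortable weight satisfies this invariant automatically. Any other node is light, and the repair refunds whatever the flush takes from it.

\begin{lemma}\label{l:pot}
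If the invariants hold before a round, then after it every non-root node $z$ of height $h$ has $\Phi(z)\ge W_h$.
\end{lemma}

\begin{proof}
We use induction on $h$. Suppose first that $w(z)\ge\frac32W_h$ after the round. Then $z$ and, by induction, all its descendants satisfy the lower bound. Each has debt at most $4\cdot3C+9C\cdot2=30C$. By~\eqref{e:count} the debts in $T_z$ total at most $60C\,w(z)/B\le w(z)/3$, so $\Phi(z)\ge\frac23w(z)\ge W_h$.

Now suppose that $w(z)<\frac32W_h$. Then $z$ is not the result of a split, which weighs at least $3W_h$. Nor is it the sibling in a merge, which ends up weighing at least $2W_h-3C$. So $z$ was a non-root node with the same interval before the round, and its weight varied by at most $3C\le W_h/2$. It was therefore light throughout. In particular $z$ is not a child of the node $v$ chosen in step~2.

It suffices to show that the round did not decrease $\Phi(z)$. Adding one update to a buffer lowers $\Phi(z)$ by at most $4$. Applying one update to a leaf lowers it by at most $1+\sum_{g\ge 0}9C/W_g\le2$. There are two cases.

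\emph{There is no repair, or $v\notin T_z$.} Then $z$ is not on the flush path. Otherwise, as $z$ is light, the lowest light node of that path would lie in $T_z$, and so would $v$. The repair changes only $v$, its ancestors, its children and a sibling, and none of these is in $T_z$. So steps~1 and~2 leave $T_z$ untouched.

\emph{The node $v$ is in $T_z$.} The flush applies at most $2F$ updates to a leaf, so by~\eqref{e:flush} it lowers $\Phi(z)$ by at most $4F$. The repair raises $\Phi(z)$ by at least $4F$:
\begin{itemize}
\item A lift takes $F\le C$ updates from a crowded node of $T_z$, whose debt falls by $4F$. No other debt in $T_z$ grows.
\item A merge deletes $v$, so $z$ is a proper ancestor of $v$. As $z$ is not the root, $v$ has a sibling. We account for the deletion first, with the buffer of $v$ set aside. The debt of $v$ exceeds $9C$ because $v$ is light, and it disappears. The sibling keeps its buffer and gains weight, so its debt does not grow. Placing the at most $2C$ updates that were set aside then costs at most $8C$. The net gain is at least $C\ge4F$.
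\end{itemize}

In both cases step~3 does not decrease $\Phi(z)$. The two parts of a split node of height $g$ weigh at least $3W_g$, so their debts have no second term. Their first terms sum to at most that of the original node.
\end{proof}

\paragraph*{Runtime.}
A round handles the flush path, the path from the root to $v$, the children and a sibling of $v$, and the parts into which these nodes split. That is $O(H+\Delta)$ nodes of $O(1)$ blocks each. Each is handled $O(1)$ times, and only $O(1)$ are in internal memory at once, with the current path kept on a stack. A round thus costs at most $c(H+\Delta)$ I/Os for a constant $c$.

We spread these I/Os evenly over the $F$ operations that form the next batch. By Lemma~\ref{l:count}, the number of I/Os per operation is
\[
\frac{c(H+\Delta)}{F}=O\Bigl(\frac{\Delta^2H}{B}\Bigr)=O\Bigl(\frac{\log_BN}{B^{1-\eps}}\Bigr).
\]
Since the spacing is even, this also gives the stated guarantee when the bound is below one.

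The round writes the nodes it changes to fresh blocks. This is possible within the same cost, because pointers lead only downward and the nodes it handles include all their ancestors. When it finishes, it switches the root pointer, and the replaced blocks are recycled. Until then, queries use the old tree and the two batches. So a query always sees a tree that satisfies the invariants.

\subsection{Queries}

Queries do not modify the structure. For a range query $I=[x,y]$ with $k$ answers, Lemma~\ref{l:count} gives $w_I\le2k+HB/2$, so $O(H+k/B)$ nodes meet $I$. We traverse them depth first from left to right. The two batches and the buffers of the current path stay in internal memory, using $O(HB)$ space. At each leaf we apply the relevant updates to a copy of its keys and output the keys in $I$ in order. The cost is $O(\log_BN+k/B)$.

For a predecessor query $x$, take the leaf whose interval contains $x$ and the $H$ leaves before it, or all leaves before it if there are fewer. Let $I$ extend from the left end of the first of these leaves to $x$. Either $w_I\ge HB$ or $I$ contains the dummy keys, so $S\cap I\ne\emptyset$ by Lemma~\ref{l:count}. The answer is therefore $\max(S\cap I)$, where a dummy key means that $x$ has no predecessor. Since $w_I\le8(H+1)B$, only $O(H)$ nodes meet $I$. A right-to-left traversal from $x$ copies all stored keys and updates in $I$, including those of the batches, to a list of $O(HB)$ records in $O(H)$ I/Os.

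To finish with only $O(B)$ internal memory, we give each record a \emph{sign}. An insertion starts with sign $+1$ and a deletion with $-1$. When one update absorbs another their signs are added, and a key stored in a leaf has sign $+1$. The operations on a key alternate between insertion and deletion, and each record stands for a consecutive run of them. So every sign is $-1$, $0$ or $1$, and the signs of a key sum to $1$ if it is in $S$ and to $0$ otherwise.

Let $p$ be the median key of the list. If the records with keys greater than $p$ have positive total sign, keep only those. Otherwise, if the records with key $p$ have positive total sign, return $p$. Otherwise keep only the records with keys less than $p$. Repeat until the list fits in a block, and finish in internal memory. The median of $n$ records can be found in $O(1+n/B)$ I/Os by the scanning algorithm of Blum et al.~\cite{BFPRT73}. Each repetition at least halves the list, so the total cost is $O(H)=O(\log_BN)$. This completes the proof of Theorem~\ref{t:main}.

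\medskip
\noindent\textbf{Remark.} The proof of Lemma~\ref{l:count} shows that the root weighs at most $4N$. By~\eqref{e:count}, the tree therefore occupies $O(1+N/B)$ blocks at all times, where $N$ is the current size of the set.

\end{document}
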